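\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[left=2.3cm,top=3cm,right=2.3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\BB}{\mathcal{B}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\roo}{\varrho}
\DeclareMathOperator{\udimloc}{\overline{dim}_{loc}}
\DeclareMathOperator{\ldimloc}{\underline{dim}_{loc}}
\DeclareMathOperator{\udim}{\overline{dim}}
\DeclareMathOperator{\ldim}{\underline{dim}}
\DeclareMathOperator{\uav}{\overline{av}}
\DeclareMathOperator{\lav}{\underline{av}}
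\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\por}{por}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title{Mean homogeneity and local dimensions of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"aenm\"aki, Rajala, and Suomala proved that in a doubling metric space the local homogeneity of a measure bounds its upper local dimension. We show that a suitable average of the local homogeneity gives both local dimensions exactly. We also prove a version of their bound with sharp error terms and the optimal proportion of scales, and a version valid in every separable metric space. Finally, we answer their question on mean porous measures in regular metric spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A recurring task in geometric measure theory is to estimate the dimension of a set or a measure from what is known about it in small balls. Porosity is the standard example. Holes around typical points push the dimension below that of the ambient space, and they do so even if they appear only at a positive proportion of scales; see \cite{Mattila,KR,BJJKRSS,JJKRRS,Shmerkin}. Conversely, a measure of large dimension should be well spread out in many small balls, and one would like to know how well and in how many.

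K\"aenm\"aki, Rajala, and Suomala \cite{KRS} approached such questions through the local homogeneity $\hom^\Lambda_{\delta,\eps,r}(\mu,x)$. This is the largest number of disjoint balls of radius $\delta r$ that are centred in $B(x,r)$ and have mass greater than $\eps\mu(B(x,\Lambda r))$. Sending $r$, $\eps$, and $\delta$ to zero, in this order, produces an exponent $\dim^\Lambda_{\hom}(\mu,x)$. Their main result \cite[Theorem 3.5]{KRS} is that
\begin{equation}\label{eq:KRS}
  \udimloc(\mu,x)\le\dim^\Lambda_{\hom}(\mu,x)
\end{equation}
almost everywhere, for every measure on a doubling metric space. In quantitative form \cite[Theorem 3.8]{KRS}, if $\udimloc(\mu,x)>s>m$ and $\delta$ and $\eps$ are small enough, then the homogeneity is at least $\delta^{-m}$ along some sequence of scales.

The strongest later result that we know of is Euclidean. Sahlsten, Shmerkin, and Suomala \cite[Theorem 1.1]{SSS} showed that in $\R^d$ these scales make up a positive proportion of all dyadic scales. Their statement does not specify the proportion or the size of $\delta$ and $\eps$. The proof combines a random translation of the dyadic grid with the local entropy averages of \cite{LN,HS}, which express local dimensions through a fixed sequence of nested partitions. For the related problem of conical densities in $\R^d$, the optimal proportion of scales was found by K\"aenm\"aki, Sahlsten, and Shmerkin \cite{KSS} using the scenery flow.

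We improve on these homogeneity estimates in three ways; the definitions are given in \S\ref{sec:prelim}. First, Theorem \ref{thm:identity} turns \eqref{eq:KRS} into an identity. If each of the three limits defining $\dim^\Lambda_{\hom}$ is replaced by an average, then one obtains exactly the upper and the lower local dimension, for every measure on every doubling metric space.

Second, Theorem \ref{thm:sharp} treats fixed $\delta$ and $\eps$ in a doubling space of exponent $D$. It compares the homogeneity with $\mu(B(x,r))/\mu(B(x,\delta r))$ scale by scale. It then bounds both local dimensions by the mean homogeneity, up to an error of order
\[
  \frac{1}{\log(1/\delta)}+\eps\delta^{-D},
\]
and shows that, up to an error of the same order, the proportion of scales with homogeneity at least $\delta^{-m}$ is at least $(s-m)/(D-m)$. The examples in \S\ref{sec:examples} show that neither error term nor the proportion can be improved in general.

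Third, Theorem \ref{thm:general} dispenses with the doubling condition. The inequality \eqref{eq:KRS} can fail even for measures of finite dimension on compact spaces. We prove that its averaged form holds in every separable metric space once an explicit defect term is added. This term vanishes in doubling spaces, and all constants are absolute.

In \S\ref{sec:applications} we turn to porosity. Theorem \ref{thm:metricporo} shows that in an $s$-regular space, holes of relative size $\roo$ at a proportion $p$ of scales force the dimension to be at most $s-cp\roo^s$. This was known for $p=1$ by \cite[Theorem 4.7]{KRS}, with holes at all small scales, and for $\R^d$ by Shmerkin \cite{Shmerkin}. The general case was asked in \cite[Remark 4.9]{KRS} and \cite[Question 6.4]{Shmerkin}.

The proofs of the main results rest on the principle that, in an average over scales, a typical point may be exchanged for a typical neighbour. In $\R^d$ this principle appears as the Palm property of M\"orters and Preiss \cite{MP} and the quasi-Palm property of Hochman \cite{Hochman}. In \S\ref{sec:averaging} we prove the metric space versions that we need by a second moment argument, which uses neither translations nor nested partitions. Theorem numbers in our references are those of the arXiv versions.

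\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
Throughout, $(X,d)$ is a separable metric space and $B(x,r)$ is a closed ball. We write $A(r)=\{y:\dist(y,A)<r\}$. Logarithms are to base $2$, and $\log^+t=\log\max\{1,t\}$. We will use the inequality
\begin{equation}\label{eq:layer}
  \log^+t\le\#\{j\in\{0,1,2,\ldots\}:t>2^j\}.
\end{equation}
For a sequence $(v_k)$ we put
\[
  \uav_k v_k=\limsup_{n\to\infty}\frac1n\sum_{k=1}^nv_k,\qquad
  \lav_k v_k=\liminf_{n\to\infty}\frac1n\sum_{k=1}^nv_k.
\]
For the indicator of a subset of $\N$ these are its \emph{upper} and \emph{lower density}.

A set is \emph{$r$-separated} if its distinct points are more than $r$ apart. An \emph{$r$-packing} of $A$ is a disjoint family of balls of radius $r$ centred in $A$. The centres of an $r$-packing are $r$-separated, and balls of radius $r$ with $2r$-separated centres form a packing. We call $X$ \emph{$(C,D)$-doubling}, where $C\ge1$ and $D>0$, if for $0<r\le R$ every $r$-separated subset of a ball of radius $R$ has at most $C(R/r)^D$ points. A space is doubling in the usual sense exactly when this holds for some $C$ and $D$. In $\R^d$ one can take $D=d$.

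A \emph{measure} is a nontrivial Borel regular outer measure that is finite on bounded sets. By separability, $\spt(\mu)$ has full measure. All our theorems are local, and $X$ is a countable union of bounded open sets. In the proofs we therefore assume that $\mu(X)<\infty$.

\subsection{Local dimensions}
For $x\in\spt(\mu)$ and $k\in\Z$ let
\[
  w_k(x)=-\log\mu\bigl(B(x,2^{-k})\bigr),\qquad \xi_k(x)=w_k(x)-w_{k-1}(x)\ge0.
\]
The \emph{upper and lower local dimensions} are
\[
  \udimloc(\mu,x)=\limsup_{n\to\infty}\frac{w_n(x)}n=\uav_k\xi_k(x),\qquad
  \ldimloc(\mu,x)=\liminf_{n\to\infty}\frac{w_n(x)}n=\lav_k\xi_k(x).
\]
For integers $p<q$ we have $\sum_{k=1}^n(w_{k+q}-w_{k+p})=\sum_{i=p+1}^q(w_{n+i}-w_i)$, and hence
\begin{equation}\label{eq:telescope}
  w_{n+p}-w_q\le\frac1{q-p}\sum_{k=1}^n(w_{k+q}-w_{k+p})\le w_{n+q}-w_p.
\end{equation}
We define the \emph{defect} of $\mu$ at $x$ by
\[
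  \defect(\mu,x)=\lim_{t\to\infty}\uav_k\bigl(\xi_k(x)-t\bigr)^+.
\]
It measures how much dimension is created by arbitrarily large drops of mass between consecutive scales. If it is finite, then so is $\udimloc(\mu,x)$.

\subsection{Local homogeneity and its averages}
Let $x\in\spt(\mu)$, $\Lambda\ge1$, $0<\delta<1$, and $\eps,r>0$. Following \cite{KRS}, let $\hom^\Lambda_{\delta,\eps,r}(\mu,x)$ be the largest cardinality of a $(\delta r)$-packing $\BB$ of $B(x,r)$ such that
\[
  \mu(B)>\eps\mu\bigl(B(x,\Lambda r)\bigr)\quad\text{for all }B\in\BB,
\]
and let
\[
  \dim^\Lambda_{\hom}(\mu,x)=\liminf_{\delta\downarrow0}\lim_{\eps\downarrow0}\limsup_{r\downarrow0}
  \frac{\log^+\hom^\Lambda_{\delta,\eps,r}(\mu,x)}{\log(1/\delta)}.
\]
The homogeneity is finite and is nonincreasing in $\eps$ and $\Lambda$. If only packings of $A\cap B(x,r)$ are allowed, we write $\hom^\Lambda_{\delta,\eps,r}(\mu,x,A)$.

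Averaging over $r$ gives the \emph{upper mean homogeneity} and the corresponding dimension,
\[
  \overline h^\Lambda_{\delta,\eps}(\mu,x)=\uav_k\log^+\hom^\Lambda_{\delta,\eps,2^{-k}}(\mu,x),\qquad
  \overline h^\Lambda_{\delta}=\lim_{\eps\downarrow0}\overline h^\Lambda_{\delta,\eps},\qquad
  \udim^\Lambda_{\mathrm{mhom}}=\liminf_{\delta\downarrow0}\frac{\overline h^\Lambda_\delta}{\log(1/\delta)}.
\]
Using $\lav_k$ instead, we get $\underline h^\Lambda_{\delta,\eps}$, $\underline h^\Lambda_\delta$, and $\ldim^\Lambda_{\mathrm{mhom}}$. Clearly $\ldim^\Lambda_{\mathrm{mhom}}\le\udim^\Lambda_{\mathrm{mhom}}\le\dim^\Lambda_{\hom}$.

If $X$ is $(C,D)$-doubling, we can also average over $\eps$. The function $h(\eps)=\hom^\Lambda_{\delta,\eps,r}(\mu,x)$ is bounded by $C\delta^{-D}$, positive for small $\eps$, and zero for large $\eps$. We define the \emph{typical homogeneity} by
\begin{equation}\label{eq:H}
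  H_{\delta,r}(\mu,x)=\frac{\int_0^\infty h(\eps)\log^+h(\eps)\,d\eps}{\int_0^\infty h(\eps)\,d\eps}.
\end{equation}
The weight $h(\eps)\,d\eps$ reflects, roughly, how much mass is carried by the balls of relative mass about $\eps$. Changing $\Lambda$ only rescales $\eps$, so $H_{\delta,r}$ does not depend on $\Lambda$.

\subsection{Averaging over scales}\label{sec:averaging}
In this subsection $\mu$ is finite. We start with a law of large numbers.

\begin{lemma}\label{lem:lln}
\textup{(1)} If $\|G_n\|_{L^2(\mu)}^2\le Kn$ for all $n$, then $G_{m^2}/m^2\to0$ almost everywhere. If in addition the differences $G_{n+1}-G_n$ are uniformly bounded, then $G_n/n\to0$ almost everywhere.

\textup{(2)} For $k\in\N$, let $g_k$ be bounded and $L2^k$-Lipschitz. Suppose that $g_k=\sum_ig_{k,i}$, where each $g_{k,i}$ has integral zero and vanishes outside a ball of radius $L2^{-k}$, and $\sum_i\|g_{k,i}\|_{L^1(\mu)}\le\gamma$. Then $\|\sum_{k=1}^ng_k\|^2_{L^2(\mu)}\le3L^2\gamma n$.
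\end{lemma}

\begin{proof}
In (1), the series $\sum_m(G_{m^2}/m^2)^2$ has finite integral, and every $n$ is within $2\sqrt n$ of a square. In (2), let $k\le l$. Subtracting from $g_k$ its value at the centre of the ball that carries $g_{l,i}$, we get $|\int g_kg_{l,i}\,d\mu|\le L^22^{k-l}\|g_{l,i}\|_{L^1(\mu)}$. Thus $|\int g_kg_l\,d\mu|\le L^2\gamma2^{-|k-l|}$, and the claim follows by summing.
\end{proof}

Fix $\lambda>0$ and $0<\theta\le1$. We say that $E\subset\spt(\mu)$ is \emph{$\gamma$-thin at scale $r$}, with parameters $\lambda$ and $\theta$, if
\[
  \mu\bigl(F(\theta r)\bigr)\le\gamma\sup_{x\in F}\mu\bigl(B(x,\lambda r)\bigr)
\]
for every nonempty $F\subset E$ with $\diam(F)\le r$. The set $E$ need not be measurable. Let $M_\lambda$ be an upper bound, valid for all $r$, for the overlap of balls of radius $5\lambda r/4$ with $(r/2)$-separated centres. If $\lambda\le1/5$, we can take $M_\lambda=1$ in any metric space. If $\lambda\ge1$ and $X$ is $(C,D)$-doubling, we can take $M_\lambda=C(5\lambda/2)^D$.

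The next lemma says that a typical point seldom belongs to thin sets. It is important that the bound does not depend on $\theta$.

\begin{lemma}\label{lem:thin}
Let $\gamma_j>0$ satisfy $\sum_j\sqrt{\gamma_j}<\infty$, where $j$ runs through a countable set. If $E_{k,j}$ is $\gamma_j$-thin at scale $2^{-k}$ for all $k$ and $j$, with fixed parameters $\lambda$ and $\theta$, then
\[
  \uav_k\sum_j\one_{E_{k,j}}(x)\le2M_\lambda\sum_j\gamma_j
\]
for $\mu$-almost all $x$.
\end{lemma}

\begin{proof}
Write $M=M_\lambda$. Consider first a single nonempty set $E$ that is $\gamma$-thin at scale $r$, and put $m(x)=\mu(B(x,\lambda r))$. Choose $S_1\subset S_2\subset\cdots$ so that $S_p$ is a maximal $(r/2)$-separated subset of $\{x\in E:m(x)>2^{-p}\mu(X)\}$. The union $\{x_i\}$ of these sets is countable and $(r/2)$-separated. Taking for each $x\in E$ the least $p$ with $m(x)>2^{-p}\mu(X)$, we see that $E$ is the union of the sets
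\[
  F_i=\{x\in E\cap B(x_i,r/2):m(x)\le2m(x_i)\}.
\]
By thinness, $\mu(F_i(\theta r))\le2\gamma m(x_i)$.

Partition $E(\theta r)$ into Borel sets $P_i\subset F_i(\theta r)$, and let $f=(1-\dist(\cdot,E)/(\theta r))^+$. Let $\psi_i\colon X\to[0,1]$ be $4/(\lambda r)$-Lipschitz, equal to $1$ on $B(x_i,\lambda r)$, and zero outside $B(x_i,5\lambda r/4)$. Define
\[
  c_i=\frac{\int_{P_i}f\,d\mu}{\int\psi_i\,d\mu}\le2\gamma,\qquad
  g=f-\sum_ic_i\psi_i=\sum_i(f\one_{P_i}-c_i\psi_i).
\]
At most $M$ of the $\psi_i$ are nonzero at any point. Hence $g$ is bounded, it is Lipschitz with constant $(\theta^{-1}+16M\gamma/\lambda)/r$, and
\begin{equation}\label{eq:majorant}
  \one_E\le f\le g+2M\gamma.
\end{equation}
The function $f\one_{P_i}-c_i\psi_i$ has integral zero, vanishes outside $B(x_i,2(1+\lambda)r)$, and has $L^1$-norm at most $4\gamma m(x_i)$. These norms add up to at most $4\gamma M\mu(X)$.

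Let $g_{k,j}$ be the function obtained in this way from $E_{k,j}$, with $g_{k,j}=0$ if the set is empty. Since the $\gamma_j$ are bounded, Lemma \ref{lem:lln}(2) gives $\|\sum_{k\le n}g_{k,j}\|_{L^2(\mu)}\le K\sqrt{\gamma_jn}$ with $K$ independent of $j$ and $n$. Thus Lemma \ref{lem:lln}(1) applies to $G_n=\sum_j|\sum_{k\le n}g_{k,j}|$. By \eqref{eq:majorant},
\[
  \sum_{k=1}^n\sum_j\one_{E_{k,j}}\le2Mn\sum_j\gamma_j+G_n.
\]
This proves the claim along the squares. The left-hand side is nondecreasing in $n$, so the claim follows.
\end{proof}

We also need to pass in the opposite direction, from a typical point to its neighbours.

\begin{lemma}\label{lem:neighbours}
If $X$ is $(C,D)$-doubling and $f_k\colon X\to[0,1]$ is $L2^k$-Lipschitz for each $k\in\N$, then for $\mu$-almost all $x$,
\[
  \sum_{k=1}^n\frac{1}{\mu(B(x,8\cdot2^{-k}))}\int_{B(x,2\cdot2^{-k})}f_k\,d\mu\le C4^D\sum_{k=1}^nf_k(x)+o(n).
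\]
\end{lemma}

\begin{proof}
Fix $k$, put $r=2^{-k}$, and let $\{x_i\}$ be a maximal $r$-separated subset of $\spt(\mu)$. Let $\psi_i\colon X\to[0,1]$ be $1/r$-Lipschitz, equal to $1$ on $B(x_i,3r)$, and zero outside $B(x_i,4r)$. At most $M=C4^D$ of these functions are nonzero at any point. Put
\[
  c_i=\frac{\int f_k\psi_i\,d\mu}{\int\psi_i\,d\mu},\qquad g_k=\sum_i(f_k-c_i)\psi_i.
\]
Then $|g_k|\le M$ and $g_k$ is $2M(L+1)/r$-Lipschitz. The summands have integral zero, and their $L^1$-norms add up to at most $M\mu(X)$. By Lemma \ref{lem:lln}, $\sum_{k\le n}g_k=o(n)$ almost everywhere. If $x\in\spt(\mu)$ and $d(x,x_i)\le r$, then
\[
  \frac{1}{\mu(B(x,8r))}\int_{B(x,2r)}f_k\,d\mu\le c_i=c_i\psi_i(x)\le Mf_k(x)-g_k(x).
\]
Summing over $k$ finishes the proof.
\end{proof}

Our first thin sets consist of the points where a lot of mass is lost.

\begin{lemma}\label{lem:light}
Let $X$ be $(C,D)$-doubling.

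\textup{(1)} If $\lambda\ge1$, $0<\delta<1$, and $t,r>0$, then $\{x\in\spt(\mu):\mu(B(x,\lambda r))\ge t\mu(B(x,\delta r))\}$ is $C(2/\delta)^Dt^{-1}$-thin at scale $r$ with parameters $\lambda$ and $\delta/2$.

\textup{(2)} There is $K=K(C,D)$ such that $\uav_k\xi_k(x)^2\le K$ for $\mu$-almost all $x$. In particular, $\defect(\mu,x)=0$ for $\mu$-almost all $x$.
\end{lemma}

\begin{proof}
Let $F$ be a subset of the set in (1) with $\diam(F)\le r$. A maximal $(\delta r/2)$-separated subset of $F$ has at most $C(2/\delta)^D$ points, and the balls of radius $\delta r$ around them cover $F(\delta r/2)$. This gives (1).

Taking $\lambda=1$ and $\delta=1/2$, we see that $E_{k,j}=\{\xi_{k+1}\ge\sqrt j\}$ is $C4^D2^{-\sqrt j}$-thin at scale $2^{-k}$ for all $j\ge0$. Since $\xi_{k+1}^2\le\sum_{j\ge0}\one_{E_{k,j}}$, Lemma \ref{lem:thin} gives the first claim of (2). The second follows from $(\xi_k-t)^+\le\xi_k^2/t$.
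\end{proof}

\section{Main results}

\subsection{Recovering local dimensions from local homogeneity}
Our first result shows that the local homogeneity determines both local dimensions. Recall the typical homogeneity from \eqref{eq:H}.

\begin{theorem}\label{thm:identity}
If $\mu$ is a measure on a doubling metric space $X$ and $\delta_j=2^{-2^j}$, then
\begin{align*}
  \udimloc(\mu,x)&=\lim_{J\to\infty}\limsup_{n\to\infty}\frac1{Jn}\sum_{j=1}^J\sum_{k=1}^n\frac{H_{\delta_j,2^{-k}}(\mu,x)}{\log(1/\delta_j)},\\
  \ldimloc(\mu,x)&=\lim_{J\to\infty}\liminf_{n\to\infty}\frac1{Jn}\sum_{j=1}^J\sum_{k=1}^n\frac{H_{\delta_j,2^{-k}}(\mu,x)}{\log(1/\delta_j)}
\end{align*}
for $\mu$-almost all $x\in X$.
\end{theorem}

The idea is that, for most $j$ and $k$, a typical point loses about as much mass in the $2^j$ scales after $k$ as in the $2^j$ scales before $k$. Neighbouring points have nearly the same past, and therefore nearly the same future. So most of the mass of $B(x,2^{-k})$ lies in small balls of roughly equal measure, and \eqref{eq:H} counts these. This can be compared with the exact dimensionality of typical measures of a fractal distribution in \cite{Hochman}.

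We need two lemmas. The first is a standard orthogonality estimate, a discrete relative of Dorronsoro's theorem \cite{Dorronsoro}.

\begin{lemma}\label{lem:square}
For all $J\in\N$ we have, at every point of $\spt(\mu)$,
\[
  \uav_k\sum_{j=1}^J\Bigl(\frac{w_{k+2^j}-2w_k+w_{k-2^j}}{2^j}\Bigr)^2\le4\uav_k\xi_k^2.
\]
\end{lemma}

\begin{proof}
Fix $n$. Let $y_l=\xi_l$ if $|l|\le n+2^J$ and $y_l=0$ otherwise, and put $m_j(k)=2^{-j}\sum_{i=1}^{2^j}y_{k+i}$. For $1\le k\le n$ and $j\le J$, the quotient in the statement equals $m_j(k)-m_j(k-2^j)$. Since $m_j(k)+m_j(k-2^j)=2m_{j+1}(k-2^j)$, the parallelogram law gives
\[
  \sum_{k\in\Z}\bigl(m_j(k)-m_j(k-2^j)\bigr)^2=4\sum_{k\in\Z}m_j(k)^2-4\sum_{k\in\Z}m_{j+1}(k)^2.
\]
The sum of these quantities over $j\ge0$ is at most $4\sum_ly_l^2$. Divide by $n$ and let $n\to\infty$.
\end{proof}

The second lemma relates the weight in \eqref{eq:H} to the measure.

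\begin{lemma}\label{lem:weight}
Let $X$ be $(C,D)$-doubling, $M=C2^D$, and $x\in\spt(\mu)$. If $A\subset X$ and $U$ is a Borel set containing $B(y,\delta r)$ for all $y\in A\cap B(x,r)$, then
\[
  \int_0^\infty\hom^1_{\delta,\eps,r}(\mu,x)\,d\eps\ge\frac1M
  \quad\text{and}\quad
  \int_0^\infty\hom^1_{\delta,\eps,r}(\mu,x,A)\,d\eps\le\frac{M^2\mu(U)}{\mu(B(x,r))}.
\]
\end{lemma}

\begin{proof}
A ball of radius $2\delta r$ contains at most $M$ points of a $(\delta r)$-separated set. By greedy colouring, a maximal $(\delta r)$-separated subset of $B(x,r)$ therefore splits into at most $M$ sets that are $2\delta r$-separated. One of them gives a $(\delta r)$-packing $\BB$ of $B(x,r)$ with $\sum_{B\in\BB}\mu(B)\ge\mu(B(x,r))/M$. The first integral is at least $\sum_{B\in\BB}\mu(B)/\mu(B(x,r))$.

For the second estimate, take a maximal $(\delta r)$-separated set $S\subset X$ and a Borel partition $\{P_z\}_{z\in S}$ of $X$ with $P_z\subset B(z,\delta r)$. Each ball of a $(\delta r)$-packing meets at most $M$ of the sets $P_z$, and each $P_z$ meets at most $M$ of the balls. Hence
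\[
  \hom^1_{\delta,\eps,r}(\mu,x,A)\le M\,\#\{z\in S:\mu(P_z\cap U)>\eps\mu(B(x,r))/M\}.
\]
Integrating in $\eps$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
Let $X$ be $(C,D)$-doubling and let $K$ be as in Lemma \ref{lem:light}(2). The letter $c$ denotes constants that depend only on $C$ and $D$. For a nonnegative array $v=(v_{k,j})$ put
\[
  \MM(v)=\limsup_{J\to\infty}\,\uav_k\frac1J\sum_{j=1}^Jv_{k,j}.
\]
This functional is monotone and subadditive. For a pair $(k,j)\in\N^2$ we abbreviate
\[
  a=2^j,\quad\delta=2^{-a}\le\tfrac14,\quad r=2^{-k},\quad u=w_{k+a}(x)-w_k(x),\quad H=H_{\delta,r}(\mu,x).
\]
By \eqref{eq:telescope}, the sum $J^{-1}\sum_{j\le J}\sum_{k\le n}u/a$ lies between $w_n-w_{2^J}$ and $w_{n+2^J}-w_0$. Thus the theorem holds with $u$ in place of $H$, and it suffices to prove that
\begin{equation}\label{eq:goal}
  \MM(|H-u|/a)=0\quad\text{for $\mu$-almost all }x.
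\end{equation}

\emph{Step 1: most pairs are regular.} Fix $0<\kappa<1$ and let $t=2^{1/\kappa}$. Let $G_{k,j}$ be the set of points of $\spt(\mu)$ at which
\begin{equation}\label{eq:good}
  |w_{k+a}-2w_k+w_{k-a}|\le\kappa a
  \quad\text{and}\quad
  w_l-w_{l-2}\le\kappa a\ \text{ for }l\in\{k-a,k,k+a\}.
\end{equation}
By Lemmas \ref{lem:light}(2) and \ref{lem:square} and Markov's inequality, almost every $x$ satisfies
\[
  \uav_k\#\{j\le J:x\notin G_{k,j}\}\le\frac{4K}{\kappa^2}+\sum_{j=1}^J\frac{6\sqrt K}{\kappa2^j}.
\]
The right-hand side is bounded in $J$, so $\MM(\one_{X\setminus G_{k,j}}(x))=0$. Define
\[
  f_{k,j}=\min\Bigl\{1,\frac{\dist(\cdot,G_{k,j})}{\delta r}\Bigr\},\qquad
  \beta_{k,j}(x)=\frac1{\mu(B(x,8r))}\int_{B(x,2r)}f_{k,j}\,d\mu,
\]
where $f_{k,j}=1$ if $G_{k,j}$ is empty. Since $f_{k,j}\le\one_{X\setminus G_{k,j}}$, Lemma \ref{lem:neighbours}, applied for each $j$, gives $\MM(\beta_{k,j}(x))=0$ almost everywhere. Fix a point $x$ with these properties and with $\uav_k\xi_k(x)^2\le K$. Call $(k,j)$ \emph{regular} if
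\[
  x\in G_{k,j},\qquad\beta_{k,j}(x)\le\kappa/t,\qquad2^{\kappa a}\ge2C3^Dt/\kappa,\qquad\mu(B(x,8r))\le t\mu(B(x,r)).
\]
The pairs violating one of the first three conditions have $\MM$-mean zero. The last condition says that $w_k(x)-w_{k-3}(x)\le1/\kappa$. Therefore
\begin{equation}\label{eq:irregular}
  \MM(\one_{\{(k,j)\text{ is not regular}\}})\le3\sqrt K\kappa.
\end{equation}

\emph{Step 2: balls near $G_{k,j}$ have the expected mass.} Fix a regular pair and let $A=G_{k,j}(2\delta r)$. Given $y\in A\cap B(x,r)$, choose $z\in G_{k,j}$ with $d(y,z)<2\delta r$. Then $d(x,z)\le2r$. For $l\in\{k-a,k\}$ we thus have $B(z,2^{-l})\subset B(x,2^{2-l})$, and so $w_l(z)\ge w_{l-2}(x)\ge w_l(x)-\kappa a$. By symmetry, $|w_l(z)-w_l(x)|\le\kappa a$. The first condition in \eqref{eq:good}, used at both $x$ and $z$, now gives $|w_{k+a}(z)-w_{k+a}(x)|\le5\kappa a$. Since $B(y,\delta r)\subset B(z,4\delta r)$ and $B(z,\delta r)\subset B(y,3\delta r)$, we conclude that
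\begin{equation}\label{eq:masses}
  \mu(B(y,\delta r))\le2^{-u+6\kappa a}\mu(B(x,r)),\qquad
  \mu(B(y,3\delta r))\ge2^{-u-5\kappa a}\mu(B(x,r)).
\end{equation}

\emph{Step 3: the typical homogeneity of a regular pair.} Write
\[
  h(\eps)=\hom^1_{\delta,\eps,r}(\mu,x),\quad h_1(\eps)=\hom^1_{\delta,\eps,r}(\mu,x,A),\quad h_2(\eps)=\hom^1_{\delta,\eps,r}(\mu,x,X\setminus A),
\]
so that $h_1\le h\le h_1+h_2$. If $y\notin A$, then $f_{k,j}=1$ on $B(y,\delta r)$. Lemma \ref{lem:weight} with $U=B(x,2r)\cap\{f_{k,j}=1\}$ therefore gives $\int h_2\le ct\beta_{k,j}(x)\le c\kappa$.

By the first estimate in \eqref{eq:masses}, $h_1(\eps)=0$ for $\eps\ge2^{-u+6\kappa a}$. The tripled balls of a $(\delta r)$-packing of $B(x,r)$ lie in $B(x,2r)$ and overlap at most $C3^D$ times. So the second estimate gives
\[
  h_1\le C3^Dt\,2^{u+5\kappa a}\le\tfrac122^{u+6\kappa a}.
\]
Let $T^+=\{\eps:h(\eps)>2^{u+7\kappa a}\}$ and $T^-=\{\eps:h(\eps)<2^{u-7\kappa a}\}$. On $T^+$ we have $h_1\le h/2$, and hence $h\le2h_2$. Moreover, $\int_{T^-}h_1\le2^{u-7\kappa a}2^{-u+6\kappa a}\le\kappa$. Together with the lower bound in Lemma \ref{lem:weight}, this yields
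\[
  \int_{T^+\cup T^-}h(\eps)\,d\eps\le c\kappa\int_0^\infty h(\eps)\,d\eps.
\]
Outside $T^+\cup T^-$ we have $|\log^+h-u|\le7\kappa a$, and everywhere $|\log^+h-u|\le u+\log C+Da$. By \eqref{eq:H}, every regular pair thus satisfies $|H-u|\le c\kappa(a+u)$.

\emph{Step 4: conclusion.} For all pairs we have $|H-u|\le c(a+u)$. Since $(u/a)^2\le a^{-1}\sum_{i=1}^a\xi_{k+i}(x)^2$, we also have $\MM((1+u/a)^2)\le2+2K$. Step 3, \eqref{eq:irregular}, and the Cauchy--Schwarz inequality now give
\[
  \MM(|H-u|/a)\le c\kappa+c\sqrt\kappa.
\]
Letting $\kappa\downarrow0$ along a sequence proves \eqref{eq:goal}.
\end{proof}

\subsection{Sharp upper bound by mean homogeneity}
In applications the homogeneity is usually known for a single choice of $\delta$ and $\eps$. The next theorem is designed for that situation.

\begin{theorem}\label{thm:sharp}
If $X$ is $(C,D)$-doubling and $\Lambda\ge1$, then there is $c=c(C,D,\Lambda)$ with the following property. Let $\mu$ be a measure on $X$, $0<\delta\le1/2$, $\eps>0$, and
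\[
  \sigma=\frac1{\log(1/\delta)}+\eps\delta^{-D}.
\]
Then the following hold for $\mu$-almost all $x\in X$.
\begin{enumerate}
\item For every $\gamma>0$, the set of $k\in\N$ for which
\[
  \hom^\Lambda_{\delta,\eps,2^{-k}}(\mu,x)<\gamma\,\frac{\mu(B(x,2^{-k}))}{\mu(B(x,\delta2^{-k}))}
\]
has upper density at most $c(\gamma+\eps\delta^{-D})$.
\item We have
\[
  \udimloc(\mu,x)\le\frac{\overline h^\Lambda_{\delta,\eps}(\mu,x)}{\log(1/\delta)}+c\sigma,\qquad
  \ldimloc(\mu,x)\le\frac{\underline h^\Lambda_{\delta,\eps}(\mu,x)}{\log(1/\delta)}+c\sigma.
\]
\item If $0\le m<D$ and $\udimloc(\mu,x)\ge s$, then the set of $k\in\N$ with $\hom^\Lambda_{\delta,\eps,2^{-k}}(\mu,x)\ge\delta^{-m}$ has upper density at least
\[
  \frac{s-m-c\sigma}{D-m}.
\]
If $\ldimloc(\mu,x)\ge s$, then the same bound holds for its lower density.
\end{enumerate}
\end{theorem}

Taking $\eps=\delta^{D+1}$ and $\delta$ small in (3), we recover both \cite[Theorem 3.8]{KRS} and \cite[Theorem 1.1]{SSS}.

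\begin{proof}
Let $\lambda=\Lambda+1$. Thinness refers to the parameters $\lambda$ and $\delta/2$. For $k\in\N$ write $r=2^{-k}$, $q_k(x)=\hom^\Lambda_{\delta,\eps,r}(\mu,x)$, and $T_k(x)=\mu(B(x,\lambda r))/\mu(B(x,\delta r))$. Consider the following subsets of $\spt(\mu)$:
\[
  L_k(t)=\{T_k\ge t\},\qquad E_k(\gamma)=\{T_k<1/\eps\text{ and }q_k<\gamma T_k\}.
\]
By Lemma \ref{lem:light}(1), $L_k(t)$ is $C(2/\delta)^Dt^{-1}$-thin at scale $r$. We claim that $E_k(\gamma)$ is $C4^D\gamma$-thin at scale $r$.

Let $F\subset E_k(\gamma)$ be nonempty with $\diam(F)\le r$, and let $S$ be a maximal $2\delta r$-separated subset of $F$. For $x\in F$ and $y\in S$ we have
\[
  \mu(B(y,\delta r))>\eps\mu(B(y,\lambda r))\ge\eps\mu(B(x,\Lambda r)).
\]
The balls $B(y,\delta r)$, $y\in S$, form a packing of $B(x,r)$, so $q_k(x)\ge\#S$ for all $x\in F$. By the definition of $E_k(\gamma)$, this means that
\[
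  \mu(B(x,\delta r))\le\frac{\gamma}{\#S}\,\mu(B(x,\lambda r))\quad\text{for all }x\in F.
\]
A maximal $(\delta r/2)$-separated subset of $F$ has at most $C4^D\#S$ points, and the balls of radius $\delta r$ around them cover $F(\delta r/2)$. The claim follows.

If $k$ belongs to the set in (1), then $x\in E_k(\gamma)\cup L_k(1/\eps)$. Lemma \ref{lem:thin} thus gives (1) for rational $\gamma$, and hence for all $\gamma$.

To prove (2), we use the inequality
\begin{equation}\label{eq:pointwise}
  \log T_k\le\log^+q_k+\sum_{j\ge0}\one_{E_k(2^{-j})}+D\log(1/\delta)\one_{L_k(1/\eps)}+\sum_{j\ge0}\one_{L_k(2^j\delta^{-D})}.
\end{equation}
If $T_k(x)<1/\eps$, then $q_k(x)\ge1$, and \eqref{eq:pointwise} follows from \eqref{eq:layer} applied to $T_k/q_k$. Otherwise it follows from \eqref{eq:layer} applied to $\delta^DT_k$. By Lemma \ref{lem:thin}, the last three terms of \eqref{eq:pointwise} have upper average at most $c\sigma\log(1/\delta)$ almost everywhere. On the other hand, $\log T_k\ge w_{k+a}-w_{k-1}$ for $a=\lfloor\log(1/\delta)\rfloor$. As $a+1\ge\log(1/\delta)$, \eqref{eq:telescope} gives
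\[
  \uav_k\log T_k(x)\ge\log(1/\delta)\udimloc(\mu,x),\qquad\lav_k\log T_k(x)\ge\log(1/\delta)\ldimloc(\mu,x).
\]
This proves (2).

Finally, let $p_n$ be the proportion of $k\le n$ with $q_k(x)\ge\delta^{-m}$. Since $q_k\le C\delta^{-D}$,
\[
  \frac1n\sum_{k=1}^n\log^+q_k(x)\le\bigl(m+(D-m)p_n\bigr)\log(1/\delta)+\log C,
\]
and (3) follows from (2) after increasing $c$.
\end{proof}

\begin{remark}\label{rem:restricted}
Let $A_k\subset X$ be arbitrary sets. Theorem \ref{thm:sharp} remains true, with $2c$ in place of $c$, if the homogeneity at scale $2^{-k}$ is replaced by $\hom^\Lambda_{\delta,\eps,2^{-k}}(\mu,x,A_k)$ whenever $x\in A_k$. Indeed, the packing in the proof is centred in $F$, so the same argument shows that $E_k(\gamma)\cap A_k$ and $E_k(\gamma)\setminus A_k$ are both thin. The rest of the proof is unchanged.
\end{remark}

\subsection{General metric spaces}
We now drop the doubling condition. Balls need not even be totally bounded.

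\begin{theorem}\label{thm:general}
If $\mu$ is a measure on a separable metric space $X$ and $\Lambda\ge1$, then for $\mu$-almost all $x\in X$ and all $0<\delta<2^{-6}$,
\begin{equation}\label{eq:general}
  \udimloc(\mu,x)\le\frac{\overline h^\Lambda_\delta(\mu,x)+4}{\log(1/\delta)-6}+\defect(\mu,x).
\end{equation}
The same holds with $\ldimloc$ and $\underline h^\Lambda_\delta$. In particular, for $\mu$-almost all $x$,
\[
  \udimloc(\mu,x)\le\udim^\Lambda_{\mathrm{mhom}}(\mu,x)+\defect(\mu,x),\qquad
  \ldimloc(\mu,x)\le\ldim^\Lambda_{\mathrm{mhom}}(\mu,x)+\defect(\mu,x).
\]
\end{theorem}

\begin{proof}
Fix integers $a\ge6$ and $b\ge\log(\Lambda+1)$, and a rational $0<\eps<1$. For $k\in\N$ write $r=2^{-k}$ and
\[
  q_k(x)=\min\{\hom^\Lambda_{\delta,\eps,r}(\mu,x):2^{-a-1}\le\delta\le2^{-a}\}.
\]
Let $L_k=\{x\in\spt(\mu):w_{k+a+1}(x)-w_{k-b}(x)\ge\log(1/\eps)\}$, and for $j\ge0$ let
\[
  E_{k,j}=\{x\in\spt(\mu)\setminus L_k:\mu(B(x,r/8))>2^jq_k(x)\mu(B(x,2^{2-a}r))\}.
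\]
We show that $E_{k,j}$ is $2^{-j}$-thin at scale $r$ with parameters $1/8$ and $2^{-a}$. Let $F\subset E_{k,j}$ be nonempty with $\diam(F)\le r$, and let $S$ be a maximal $2^{1-a}r$-separated subset of $F$. If $2^{-a-1}\le\delta\le2^{-a}$ and $x\in F$, then the balls $B(y,\delta r)$, $y\in S$, form a packing of $B(x,r)$, and
\[
  \mu(B(y,\delta r))>\eps\mu(B(y,2^br))\ge\eps\mu(B(x,\Lambda r))
\]
because $y\notin L_k$. Hence $\#S\le q_k(x)$ for all $x\in F$, and
\[
  \mu\bigl(F(2^{-a}r)\bigr)\le\sum_{y\in S}\mu(B(y,2^{2-a}r))\le2^{-j}\sup_{y\in F}\mu(B(y,r/8)),
\]
as required. Since we can take $M_{1/8}=1$, Lemma \ref{lem:thin} gives $\uav_k\sum_j\one_{E_{k,j}}(x)\le4$ almost everywhere.

Fix $x$ for which this holds for all $a$ and all rational $\eps$. We may assume that $\defect(\mu,x)<\infty$, so that $\udimloc(\mu,x)<\infty$. If $x\notin L_k$, then $q_k(x)\ge1$. Thus \eqref{eq:layer} gives, for every $t>0$,
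\begin{equation}\label{eq:truncated}
  \sum_{i=k+4}^{k+a-2}\min\{\xi_i(x),t\}\le\log^+q_k(x)+\sum_{j\ge0}\one_{E_{k,j}}(x)+at\one_{L_k}(x).
\end{equation}
By \eqref{eq:telescope} and Markov's inequality, $\uav_k\one_{L_k}(x)\le(a+b+1)\udimloc(\mu,x)/\log(1/\eps)$. Averaging \eqref{eq:truncated} over $k$ and letting $\eps\downarrow0$, we get
\[
  (a-5)\uav_k\min\{\xi_k(x),t\}\le\overline h^\Lambda_\delta(\mu,x)+4,\qquad
  (a-5)\lav_k\min\{\xi_k(x),t\}\le\underline h^\Lambda_\delta(\mu,x)+4
\]
for all $2^{-a-1}\le\delta\le2^{-a}$. Here $a-5\ge\log(1/\delta)-6$. Since $\xi_k=\min\{\xi_k,t\}+(\xi_k-t)^+$, the theorem follows by letting $t\to\infty$.
\end{proof}

\begin{remark}
In a doubling space the defect vanishes almost everywhere by Lemma \ref{lem:light}(2), so \eqref{eq:KRS} follows. Moreover, if $\udimloc(\mu,x)>s>m>0$, then \eqref{eq:general} gives $\overline h^\Lambda_\delta(\mu,x)>m\log(1/\delta)$ as soon as $\log(1/\delta)\ge(6s+4)/(s-m)$. Unlike the thresholds for $\delta$ in \cite{KRS,SSS}, this one depends neither on the space nor on $\Lambda$.
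\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Mean porous measures on Euclidean spaces}
Let $\mu$ be a measure on $\R^d$ and $\ell\in\{1,\ldots,d\}$. Let $\por_\ell(\mu,x,r,\eps)$ be the supremum of the numbers $\roo$ for which there are points $y_1,\ldots,y_\ell$, with the vectors $y_i-x$ pairwise orthogonal, such that
\begin{equation}\label{eq:hole}
  B(y_i,\roo r)\subset B(x,r)\quad\text{and}\quad\mu(B(y_i,\roo r))\le\eps\mu(B(x,r)).
\end{equation}
For a set $A$, the porosity $\por_\ell(A,x,r)$ is defined in the same way, with the second condition replaced by $A\cap B(y_i,\roo r)=\emptyset$. Given $\ell$, $\roo$, and $\eps$, we denote by $\underline p(x)$ and $\overline p(x)$ the lower and upper density of
\begin{equation}\label{eq:porousscales}
  \{k\in\N:\por_\ell(\mu,x,2^{-k},\eps)>\roo\}.
\end{equation}
The following bounds were proved in \cite[Theorem 1.3]{SSS} for measures that are mean porous for every $\eps>0$. Theorem \ref{thm:sharp} gives a short proof and shows that one explicit $\eps$ is enough.

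\begin{theorem}\label{thm:kpor}
There is $c=c(d)$ such that if $\mu$ is a measure on $\R^d$, $0<\roo<1/2$, and $\eps=(1-2\roo)^{d+1}$, then for $\mu$-almost all $x$,
\[
  \udimloc(\mu,x)\le d-\ell\underline p(x)+\frac c{-\log(1-2\roo)},\qquad
  \ldimloc(\mu,x)\le d-\ell\overline p(x)+\frac c{-\log(1-2\roo)}.
\]
\end{theorem}

\begin{proof}
We use \cite[Lemma 4.4]{KRS}: if $S\subset B(x,r)$ and $\por_\ell(S,y,r)\ge\roo'$ for all $y\in S$, where $0<\roo'<1/2$, then $S$ can be covered by $c(d)(1-2\roo')^{\ell-d}$ balls of radius $(1-2\roo')r$. As in \cite[Lemma 4.5]{KRS}, we apply it to the centres of a packing.

Put $\delta=1-2\roo$. Since the local dimensions are at most $d$ almost everywhere, we may assume that $\delta\le1/4$. Let $r=2^{-k}$ and $A_k=\{y:\por_\ell(\mu,y,r,\eps)>\roo\}$. Let $S$ be the set of centres of a packing counted by $\hom^2_{\delta,\eps,r}(\mu,x,A_k)$. The holes $B(y_i,\roo r)$ of a point $y\in S$ have measure at most $\eps\mu(B(x,2r))$, so they contain no ball of the packing. Hence $S$ misses $B(y_i,(\roo-\delta)r)$, and $\por_\ell(S,y,r)\ge\roo-\delta$. As $1-2(\roo-\delta)=3\delta$ and $S$ is $(\delta r)$-separated, we get $\#S\le c\delta^{\ell-d}$. When $x\notin A_k$ we use the trivial bound $\hom^2_{\delta,\eps,r}(\mu,x)\le c\delta^{-d}$. The claim now follows from Theorem \ref{thm:sharp}(2) and Remark \ref{rem:restricted}, since $\eps\delta^{-d}=\delta\le1/\log(1/\delta)$.
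\end{proof}

\subsection{Mean porous measures on regular metric spaces}
A metric space $X$ with more than one point is \emph{$s$-regular}, where $s>0$, if there are a measure $\nu$ and a constant $b\ge1$ such that
\begin{equation}\label{eq:regular}
  b^{-1}r^s\le\nu(B(x,r))\le br^s\quad\text{for all }x\in X\text{ and }0<r\le\diam(X).
\end{equation}
Such a space is doubling, with constants depending only on $s$ and $b$. For $\ell=1$, the definitions \eqref{eq:hole} and \eqref{eq:porousscales} make sense in $X$. The inclusion in \eqref{eq:hole} is implied by the condition $\roo r+d(x,y_1)\le r$ of \cite{KRS}. The next theorem therefore answers the questions mentioned in the introduction.

\begin{theorem}\label{thm:metricporo}
If $X$ is $s$-regular, then there is $c=c(s,b)>0$ with the following property. If $\mu$ is a measure on $X$, $\ell=1$, $0<\roo<1$, and $0<\eps\le c\roo^s$, then
\[
  \udimloc(\mu,x)\le s-c\,\underline p(x)\roo^s,\qquad\ldimloc(\mu,x)\le s-c\,\overline p(x)\roo^s
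\]
for $\mu$-almost all $x\in X$.
\end{theorem}

The order of the dimension drop is sharp already in $\R^d$; see \cite{KR,Shmerkin}. The choice $\mu=\nu$ shows that the restriction on $\eps$ is also sharp up to the constant.

A single hole removes only a fraction of order $\roo^s$ of the packing balls, and this is invisible to a count that is accurate up to a constant factor. Instead of Theorem \ref{thm:sharp}, we therefore use a direct comparison of $\mu$ with $\nu$. It is based on Hellinger sums, which go back to Kakutani \cite{Kakutani} and were used for dimension estimates by Bourgain \cite{Bourgain}. As in \cite{Shmerkin}, we follow all the ancestors of a hole in order not to lose a factor $\log(1/\roo)$.

We need the adjacent dyadic systems of Hyt\"onen and Kairema \cite[Theorem 4.1]{HK}. Let $\beta=2^{-7}$. There are $N\in\N$ and $C_1\ge1$, depending only on the doubling constants, and $N$ sequences $(\QQ^t_n)_{n\in\Z}$, $1\le t\le N$, of countable Borel partitions of $X$ with the following properties. The partition $\QQ^t_{n+1}$ refines $\QQ^t_n$. Every \emph{cube} $Q\in\QQ^t_n$ contains a ball of radius $\beta^n/C_1$ and has diameter at most $C_1\beta^n$. Every ball $B(x,r)$ is contained in a cube of diameter at most $C_1r$ from one of the systems.

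In the rest of this section, the constants implicit in $\lesssim$ and $\asymp$ depend only on $s$ and $b$. Fix $n_0$ with $C_1\beta^{n_0}\le\diam(X)$. Then $\nu(Q)\asymp\beta^{ns}$ for all cubes of level $n\ge n_0$. Given $a\in\N$, we call $Q\in\QQ^t_n$, $n\ge n_0$, \emph{marked} if it contains a cube $P\in\QQ^t_{n+a}$ with
\[
  \frac{\mu(P)}{\nu(P)}\le\frac14\,\frac{\mu(Q)}{\nu(Q)}.
\]
Let $Q^t_n(x)$ be the cube of $\QQ^t_n$ containing $x$, and let $N^t_n(x)$ be the number of levels $n_0\le i<n$ for which $Q^t_i(x)$ is marked.

\begin{lemma}\label{lem:marked}
There is $c_1=c_1(s,b)>0$ such that for every $t$ and $a$, and for $\mu$-almost all $x$,
\[
  \log\mu(Q^t_n(x))\ge-7ns+c_1\beta^{as}N^t_n(x)-o(n).
\]
\end{lemma}

\begin{proof}
We omit $t$. We work in a cube of level $n_0$ with positive measure, and normalise $\mu$ to be a probability measure on it. Let $\E_n$ denote conditional expectation with respect to $\QQ_n$. Put $v(Q)=(\mu(Q)/\nu(Q))^{1/2}$. If $\mu(Q)>0$, define
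\begin{equation}\label{eq:eta}
  \eta(Q)=\frac1{\mu(Q)}\sum_{Q'}\nu(Q')\bigl(v(Q')-v(Q)\bigr)^2
  =2-2\sum_{Q'}\Bigl(\frac{\mu(Q')\nu(Q')}{\mu(Q)\nu(Q)}\Bigr)^{1/2}\in[0,2],
\end{equation}
where $Q'$ runs through the children of $Q$. If $\mu(Q)=0$, let $\eta(Q)=0$. Write $v_n(x)=v(Q_n(x))$ and $\eta_n(x)=\eta(Q_n(x))$.

By \eqref{eq:eta}, $\E_n(v_n/v_{n+1})=1-\eta_n/2\le e^{-\eta_n/2}$. Thus $v_n^{-1}\exp(\frac12\sum_{i=n_0}^{n-1}\eta_i)$ is a nonnegative supermartingale, and hence is bounded in $n$ at almost every point. Taking logarithms, we obtain almost everywhere
\begin{equation}\label{eq:kakutani}
  \log\mu(Q_n(x))\ge-7ns+\sum_{i=n_0}^{n-1}\eta_i(x)-O(1).
\end{equation}

Let $Q\in\QQ_n$ be marked with $\mu(Q)>0$, and let $Q=P_0\supset P_1\supset\cdots\supset P_a=P$ be the chain of cubes leading to $P$. On $Q$ we have $\mu(P_j)\eta(P_j)\le\mu(Q)\E_n\eta_{n+j}$. Also $\nu(P_{j+1})\asymp\beta^{js}\nu(Q)$. Therefore
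\[
  \tfrac12v(Q)\le\sum_{j=0}^{a-1}|v(P_{j+1})-v(P_j)|
  \le\sum_{j=0}^{a-1}\Bigl(\frac{\mu(P_j)\eta(P_j)}{\nu(P_{j+1})}\Bigr)^{1/2}
  \lesssim v(Q)\sum_{j=0}^{a-1}\beta^{-js/2}(\E_n\eta_{n+j})^{1/2}.
\]
The weights $\omega_j=\beta^{(a-j)s/2}$ satisfy $\sum_{j<a}\omega_j\lesssim1$. Multiplying by $\beta^{as/2}/v(Q)$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:hardy}
  \beta^{as}\lesssim\sum_{j=0}^{a-1}\omega_j\E_n\eta_{n+j}\quad\text{on }Q.
\end{equation}
For fixed $j$, the functions $g_n=\eta_{n+j}-\E_n\eta_{n+j}$ are bounded by $2$, and $g_n$ is orthogonal to $g_{n'}$ when $|n-n'|>j$. By Lemma \ref{lem:lln}(1), $\sum_{i=n_0}^{n-1}g_i=o(n)$ almost everywhere. Summing \eqref{eq:hardy} over the marked levels thus gives
\[
  \beta^{as}N_n(x)\lesssim\sum_{j=0}^{a-1}\omega_j\sum_{i=n_0}^{n-1}\eta_{i+j}(x)+o(n)\lesssim\sum_{i=n_0}^{n-1}\eta_i(x)+o(n).
\]
Together with \eqref{eq:kakutani}, this proves the lemma.
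\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metricporo}]
Suppose that $B(x,2^{-k})\subset Q\in\QQ^t_n$ and $\diam(Q)\le C_12^{-k}$. If $k$ is large, then $\nu(Q)\asymp2^{-ks}$. In particular, $Q$ is too small to contain a cube of level $n_0$, so $n\ge n_0$. It follows that $|k-7n|\le C_2$ for some $C_2=C_2(s,b)$. Let $a$ be the least positive integer with $C_12^{C_2}\beta^a\le\roo$. Then $\beta^{as}\asymp\roo^s$.

Let $k$ be a large element of the set \eqref{eq:porousscales}, let $B(y,\roo2^{-k})$ be a hole as in \eqref{eq:hole}, and choose $Q\in\QQ^t_n$ as above. The cube $P=Q^t_{n+a}(y)$ has diameter at most $\roo2^{-k}$, so $P\subset B(y,\roo2^{-k})\subset Q$. Hence $\mu(P)\le\eps\mu(Q)$, whereas $\nu(P)\asymp\roo^s\nu(Q)$. If $c$ is small enough, then $\eps\le c\roo^s$ implies that $Q$ is marked.

Given a large $m\in\N$, let $n$ be the least integer with $7n>m+C_2+\log C_1$. Then $Q^t_n(x)\subset B(x,2^{-m})$ for every $t$. Let $\Pi_m(x)$ be the number of elements $k\le m$ of \eqref{eq:porousscales}. Each large such $k$ produces a marked cube that contains $x$ and has level less than $n$, and each level arises from at most $2C_2+1$ values of $k$. Therefore
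\[
  \Pi_m(x)\le(2C_2+1)\sum_{t=1}^NN^t_n(x)+O(1).
\]
Averaging the estimate of Lemma \ref{lem:marked} over $t$, and decreasing $c$ if necessary, we obtain
\[
  w_m(x)\le sm-c\roo^s\Pi_m(x)+o(m)
\]
for $\mu$-almost all $x$. Dividing by $m$ and taking upper and lower limits proves both claims.
\end{proof}

\section{Examples and further remarks}\label{sec:examples}

The first three examples live on $\Sigma=\{0,1\}^\N$ with the metric $d(x,y)=\frac342^{-k}$, where $k$ is the length of the longest common beginning of $x$ and $y$. This space is $(2,1)$-doubling. The ball $B(x,2^{-k})$ is a cylinder of length $k$. If $\frac342^{-a}\le\delta<\frac322^{-a}$, then $\hom^1_{\delta,\eps,2^{-k}}(\mu,x)$ is the number of its subcylinders of length $k+a$ with relative mass greater than $\eps$. We call the positions $k+1,\ldots,k+a$ a \emph{window}. Upper bounds for the homogeneity with $\Lambda=1$ hold for all $\Lambda\ge1$.

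\begin{example}
The proportion in Theorem \ref{thm:sharp}(3) is optimal. Let $0<m'<m<s<1$ and $p=(s-m')/(1-m')$. Define $I\subset\N$ as follows. In each block $(i^2,(i+1)^2]$, include all integers up to $i^2+p(2i+1)$, and from the rest of the block include those $k$ with $\lfloor m'k\rfloor>\lfloor m'(k-1)\rfloor$. Let $\mu$ be the measure for which the digits in $I$ are independent and fair, and all other digits are $0$. The set $I$ has density $s$, so both local dimensions equal $s$ on $\spt(\mu)$.

For a window in the second part of a block, the homogeneity is at most $2^{m'a+1}$. This is less than $\delta^{-m}$ for small $\delta$. So for all small $\delta$ and all $\eps$, the scales with homogeneity at least $\delta^{-m}$ have upper density at most $p$, and $p\to(s-m)/(1-m)$ as $m'\uparrow m$.

Here $\overline h^\Lambda_\delta\le as$, and so $\udim^\Lambda_{\mathrm{mhom}}(\mu,x)=s$ almost everywhere. The windows in the first parts of the blocks give $\dim^\Lambda_{\hom}(\mu,x)=1$. Thus the averaged bound can be exact when \eqref{eq:KRS} is trivial.
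\end{example}

\begin{example}
Both error terms in Theorem \ref{thm:sharp}(2) have the right order. Let $a\ge2$ and $\delta=\frac342^{-a}$. The uniform measure has dimension $1$, while for every $\eps$,
\[
  \frac{\overline h^\Lambda_{\delta,\eps}}{\log(1/\delta)}\le\frac a{\log(1/\delta)}=1-\frac{\log(4/3)}{\log(1/\delta)}.
\]

For the second term, let $0<\tau\le1$ and $\eps=\tau2^{-a}$. Split the digits into independent blocks of length $2a$. The first digit of a block, the \emph{switch}, is $1$ with probability $\tau/2$. The next $a$ digits are independent and fair if the switch is $1$, and are all $0$ otherwise. The last $a-1$ digits are always independent and fair, and we call them \emph{free}. By the law of large numbers, almost everywhere
\[
  \ldimloc(\mu,x)\ge\frac{a-1+\tau a/2}{2a}.
\]
If a window contains a switch, then the subcylinders on which that switch is $1$ have relative mass exactly $\eps$ and are not counted. So $\log^+\hom$ is at most the number of free digits in the window. In any other window, it is at most the number of digits that are fair given the preceding switch. A free digit lies in $a$ windows, and for $1\le i\le a$ the $i$th digit after a switch lies in $i$ windows without a switch. Hence, almost everywhere,
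\[
  \overline h^\Lambda_{\delta,\eps}(\mu,x)\le\frac1{2a}\Bigl(a(a-1)+\frac\tau2\cdot\frac{a(a+1)}2\Bigr).
\]
Since $\log(1/\delta)>a$, we conclude that
\[
  \ldimloc(\mu,x)-\frac{\overline h^\Lambda_{\delta,\eps}(\mu,x)}{\log(1/\delta)}\ge\frac{\tau(a-1)}{8a}\ge\frac3{64}\,\eps\delta^{-1}.
\]
\end{example}

\begin{example}
The average over $\eps$ in Theorem \ref{thm:identity} cannot be replaced by the limit $\eps\downarrow0$. Let $\mu$ be a Bernoulli measure on $\Sigma$ with positive unequal weights. For small $\eps$ all $2^a$ subcylinders are counted at every scale, so both mean homogeneity dimensions equal $1$. The local dimension is almost everywhere the entropy of the weights, which is less than $1$.
\end{example}

\begin{example}
The defect cannot be omitted from Theorem \ref{thm:general}, and its coefficient cannot be lowered. Let $b_k=2^{2i-1}$ if $k=i^2$, and $b_k=1$ if $k$ is not a square. Equip the compact space $X=\prod_k\{1,\ldots,b_k\}$ with the metric defined as on $\Sigma$, and let $\mu$ be the uniform product measure. Then $w_n=\lfloor\sqrt n\rfloor^2$, so both local dimensions and the defect equal $1$ everywhere.

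If a $(\delta r)$-packing of $B(x,r)$ has more than one ball, then its balls are proper subcylinders of $B(x,r)$. The relative masses of such cylinders tend to zero uniformly as $r\downarrow0$. Hence $\hom^\Lambda_{\delta,\eps,r}(\mu,x)\le1$ for small $r$, and $\dim^\Lambda_{\hom}(\mu,x)=0$. So \eqref{eq:KRS} fails everywhere, while the last two inequalities of Theorem \ref{thm:general} are equalities.
\end{example}

\begin{remark}
We do not know whether the average over $j$ in Theorem \ref{thm:identity} can be replaced by a plain limit as $\delta\downarrow0$. In the proof, the average is needed in order to apply Lemma \ref{lem:square}.
\end{remark}

\end{document}
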